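\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\oX}{\overline{X}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\PX}{\overline{\Pi}^{+}_{X}}
\newcommand{\PH}{\overline{\Pi}_{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the asymptotic triple laws\\ at first passage}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Pardo and Rivero \cite{KPR} found the limiting joint law of the
overshoot and the two undershoots of a L\'evy process at first passage over a
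high level. Their theorem covers four regimes, each with its own proof. We give
a shorter proof based on two facts: the law at first passage is the restriction
of a product of three measures, and a lower bound by a probability measure
already forces weak convergence. Limits can therefore be taken one factor at a
time. The three heavy-tailed limit laws belong to one two-parameter family and
come out of a single computation.
\end{abstract}

\section{Introduction}

The subject of this note is Theorem 3 of \cite{KPR}, the main limit theorem of
that paper, which describes how a L\'evy process crosses a distant barrier. We
first fix notation.

Let $X=\{X_t:t\ge0\}$ be a L\'evy process issued from $0$, not identically zero,
which does not drift to $-\infty$. Write $\Pi_X$ for its L\'evy measure,
$\PX(x)=\Pi_X(x,\infty)$ and $\oX_t=\sup_{s\le t}X_s$. For $x>0$ the time
$\tau_x^+=\inf\{t>0:X_t>x\}$ is almost surely finite, and the triple of interest
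is
\[
\cT_x=(\cU_x,\cV_x,\cO_x)
=\big(x-\oX_{\tau_x^+-},\ x-X_{\tau_x^+-},\ X_{\tau_x^+}-x\big).
\]

Let $H$ and $\widehat H$ be the ascending and descending ladder height
subordinators, and let $\kappa$ and $\widehat\kappa$ be the Laplace exponents of
the corresponding bivariate (time, height) ladder processes. The process $H$ is
not killed and has the same closed range as $\oX$, while $\widehat H$ is killed
exactly when $X$ drifts to $\infty$. If $\mathrm c$ is the drift of $H$ and $\PH$
is the tail of its L\'evy measure, then
\[
\mu_+:=\e(H_1)=\mathrm c+\int_0^\infty\PH(r)\,dr .
\]
The renewal measure $V(dy)=\int_0^\infty\p(H_t\in dy)\,dt$ has Laplace transform
$1/\kappa(0,\cdot)$, and $\hV$ is defined in the same way from $\widehat H$. We
put $V(x)=V[0,x]$ and write $V(x\,dy)$ for the measure $A\mapsto V(xA)$, and
likewise for other measures. When $X$ is compound Poisson, $H$ and $\widehat H$
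are the weak ascending and the strict descending ladder heights of the jump
chain, run by Poisson clocks.

Doney and Kyprianou \cite{DK} expressed the law of $\cT_x$ through $V$, $\hV$ and
$\Pi_X$. Its limits as $x\to\infty$ were obtained in \cite{KPR}, where they lead
to limit laws at last passage and to passage laws of positive self-similar Markov
processes issued from the origin. In that paper the finite mean case rests on the
key renewal theorem. The stable case uses the continuity of first passage
functionals on Skorokhod space, a reduction from three variables to two, and the
known triple law of a stable process. The other two cases are the longest. They
start from the tail estimates for $H$ in \cite{Riv}, split a distribution
function into three integrals, estimate these separately, and then recover the
third variable.

None of these steps is needed below. Apart from the compensation formula, we use
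only textbook results, each stated where it is first needed: the Wiener--Hopf
factorization, the renewal theorem, Karamata's theorems and, in the stable case,
the basic facts on stable processes and their domains of attraction. The exact
last passage identities of \cite{KPR}, and its conditional limit theorem for
processes drifting to $-\infty$, are separate results and are not considered
here.

The note is arranged as follows. Section \ref{exact} derives the law at first
passage in product form. Section \ref{asymptotics} states the limit theorems, and
Section \ref{proofs} proves them.

\section{The triple law at first passage}\label{exact}

It is convenient to describe a jump of $X$ by the preceding maximum, the depth
below that maximum and the size of the jump. Thus we set
\[
J_t=\big(\oX_{t-},\ \oX_{t-}-X_{t-},\ X_t-X_{t-}\big),\qquad Z_x=J_{\tau_x^+}.
\]
If $Z_x=(y,l,z)$, then
\begin{equation}\label{change}
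\cT_x=(x-y,\ x-y+l,\ y-l+z-x).
\end{equation}
On $[0,\infty)^2\times(0,\infty)$ define the product measure
\[
M(dy,dl,dz)=V(dy)\,\hV(dl)\,\Pi_X(dz).
\]
The first identity of the next lemma is the spatial part of the quintuple law of
\cite{DK}, and the second is due to Vigon \cite{Vig}. For completeness we give
the proof, which follows \cite{DK}.

\begin{lemma}\label{product}
For a suitable normalization of the local times and all $x,r>0$,
\begin{align}
\p\big(Z_x\in(dy,dl,dz),\ \cO_x>0\big)
&=\mathbf 1_{\{y\le x<y-l+z\}}\,M(dy,dl,dz),\label{law}\\
\PH(r)&=\int_{[0,\infty)}\hV(dl)\,\PX(l+r).\label{vigon}
\end{align}
\end{lemma}

\begin{proof}
The Wiener--Hopf factorization \cite[Section VI.2]{Ber} states that, for a
suitable normalization,
\[
\int_0^\infty e^{-qt}\,\e\big(e^{-\lambda\oX_t-\theta(\oX_t-X_t)}\big)\,dt
=\frac1{\kappa(q,\lambda)\,\widehat\kappa(q,\theta)},\qquad q,\lambda,\theta>0.
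\]
Letting $q\downarrow0$ gives
$\int_0^\infty\p(\oX_t\in dy,\,\oX_t-X_t\in dl)\,dt=V(dy)\hV(dl)$. For a compound
Poisson process the same identity follows by cutting the jump chain at its last
maximum and reversing the steps of the second piece. By the compensation formula,
for measurable $f\ge0$,
\begin{equation}\label{comp}
\e\sum_{t:\,X_t>X_{t-}}f(J_t)
=\int_0^\infty dt\ \e\int_{(0,\infty)}f(\oX_t,\oX_t-X_t,z)\,\Pi_X(dz)
=\int f\,dM .
\end{equation}
This proves (\ref{law}), because $\oX_{t-}\le x<X_t$ holds exactly when
$t=\tau_x^+$ and $\cO_x>0$.

Call the right-hand side of (\ref{vigon}) $h(r)$. By (\ref{law}),
$\p(\cO_x>0)=\int_{[0,x]}V(dy)h(x-y)$. As $\cO_x$ is also the overshoot of $H$,
the compensation formula for $H$ gives the same equality with $\PH$ in place of
$h$. Taking Laplace transforms in $x$ shows that $h=\PH$ almost everywhere, and
both functions are right-continuous.
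\end{proof}

\section{Asymptotic triple laws at first passage}\label{asymptotics}

Our approach has two close antecedents. The classical proof of the
Dynkin--Lamperti theorem \cite[Section XIV.3]{Fel} rescales a renewal measure and
a jump tail, and we do the same with the three factors of $M$. Bertoin and Savov
\cite[Lemma 3]{BS} treated the pair $(\cV_x,\cO_x)$ when $\mu_+<\infty$ by
finding a vague limit and checking its total mass. We apply that device in every
regime, in the following form of the portmanteau theorem.

\begin{lemma}\label{lower}
Let $\nu_x$ and $\nu$ be probability measures on $[0,\infty)^3$, and let $D$ be a
relatively open set with $\nu(D)=1$. If
$\liminf_{x\to\infty}\int f\,d\nu_x\ge\int f\,d\nu$ for every continuous $f\ge0$
with compact support in $D$, then $\nu_x\to\nu$ weakly.
\end{lemma}

\begin{proof}
For an open set $G$, let $f$ increase to $\mathbf 1_{G\cap D}$. This gives
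$\liminf\nu_x(G)\ge\nu(G)$.
\end{proof}

The result to be proved is the following. All limits are taken as $x\to\infty$.

\begin{teo}[Kyprianou, Pardo and Rivero \cite{KPR}]\label{main}
Suppose that $X$ does not drift to $-\infty$.
\begin{enumerate}
\item[(i)] Let the law of $X_1$ be non-arithmetic. Then $\cT_x$ has a proper weak
limit if and only if $\mu_+<\infty$, and the limit law is then
\begin{equation}\label{stat}
\frac1{\mu_+}\,du\,\hV(dv-u)\,\Pi_X(dw+v)\,\mathbf 1_{\{v\ge u\ge0,\,w>0\}}
+\frac{\mathrm c}{\mu_+}\,\delta_{(0,0,0)}.
\end{equation}
Moreover, for $0\le u\le v$ and $w\ge0$,
\begin{equation}\label{tails}
\begin{split}
\p(\cU_x>u,\,\cV_x>v,\,\cO_x>w)\to{}&
\frac1{\mu_+}\int_0^{v-u}dy\int_{[y,\infty)}\hV(dl)\,\PX(w+l+v-y)\\
&+\frac1{\mu_+}\int_v^\infty\PH(w+y)\,dy .
\end{split}
\end{equation}

\item[(ii)] Suppose that, for some positive non-decreasing function $b$, the law
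of $X_t/b(t)$ converges as $t\to\infty$ to a strictly stable law with index
$\alpha\in(0,2)$ and positivity parameter $\rho\in(0,1)$. If $\alpha\rho<1$, then
$\cT_x/x$ converges weakly to the law with density
\[
\frac{\sin(\pi\alpha\rho)}{\pi}\,
\frac{\Gamma(\alpha+1)}{\Gamma(\alpha\rho)\Gamma(\alpha(1-\rho))}\,
\frac{(1-u)^{\alpha\rho-1}(v-u)^{\alpha(1-\rho)-1}}{(v+w)^{1+\alpha}}
\]
on $0<u<1$, $v>u$, $w>0$. In the remaining case $\alpha\rho=1$, it converges to
$(0,0,0)$.

\item[(iii)] Suppose that $X$ oscillates, $\e(\widehat H_1)<\infty$, and $\PX$
varies regularly at $\infty$ with index $-1-\alpha$, where $\alpha\in(0,1)$. Then
$\cT_x/x$ converges weakly to the law with density
\[
\frac{\alpha(1+\alpha)}{\Gamma(\alpha)\Gamma(1-\alpha)}\,
\frac{(1-u)^{\alpha-1}}{(v+w)^{2+\alpha}},\qquad 0<u<1,\ v>u,\ w>0 .
\]

\item[(iv)] Suppose that $X$ drifts to $\infty$ and $\PX$ varies regularly at
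$\infty$ with index $-\alpha$, where $\alpha\in(0,1)$. Then
$(\cV_x-\cU_x)/x\to0$ in probability, and $(\cV_x,\cO_x)/x$ converges weakly to
the law with density
\[
\frac{\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)}\,
\frac{(1-v)^{\alpha-1}}{(v+w)^{1+\alpha}},\qquad 0<v<1,\ w>0 .
\]
\end{enumerate}
\end{teo}

\begin{remark}\rm
The formulae in \cite{KPR} describe the limits on $\{w>0\}$. They have total mass
less than one when $\mathrm c>0$ in (i) and when $\alpha\rho=1$ in (ii). The
statement above adds that the remaining mass sits at the origin. For the pair
$(\cV_x,\cO_x)$, the atom in (i) already appears in \cite{BS}.
\end{remark}

The laws in (ii)--(iv) belong to one family. Fix $\beta\in(0,1)$ and
$\gamma\in[0,1]$, and put $p=\beta+\gamma$. Let $m_\gamma$ be the measure on
$[0,\infty)$ with $m_\gamma[0,l]=l^\gamma$ for $l>0$, so that $m_0=\delta_0$, and
let
\[
I=\int_{[0,\infty)}(1+l)^{-p}\,m_\gamma(dl)
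=\frac{\Gamma(\beta)\Gamma(1+\gamma)}{\Gamma(p)} .
\]
On the relatively open set $D=\{(y,l,z)\in[0,\infty)^3:\ y<1<y-l+z\}$ define
\begin{equation}\label{nu}
\nu_{\beta,\gamma}(dy,dl,dz)=\frac1I\cdot
\frac{\sin(\pi\beta)}{\pi}\,y^{\beta-1}dy\cdot m_\gamma(dl)\cdot p\,z^{-1-p}dz .
\end{equation}
This is a probability measure. Indeed, the integral in $z$ gives $(1-y+l)^{-p}$,
the integral of this in $l$ gives $I(1-y)^{-\beta}$, and what remains is the
generalized arcsine density
$\pi^{-1}\sin(\pi\beta)\,y^{\beta-1}(1-y)^{-\beta}$ on $(0,1)$.

\begin{teo}\label{scaling}
Suppose that $X$ does not drift to $-\infty$, and that $\hV$ and $\PX$ vary
regularly at $\infty$ with indices $\gamma$ and $-\beta-\gamma$ respectively.
Then the law of $Z_x/x$ converges weakly to $\nu_{\beta,\gamma}$.
\end{teo}

By (\ref{change}), convergence of $Z_x/x$ to $\nu_{\beta,\gamma}$ implies
convergence of $\cT_x/x$. The limit is found by substituting $y=1-u$, $l=v-u$,
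$z=v+w$ in (\ref{nu}). For $\gamma>0$ it has density
\begin{equation}\label{density}
\frac{\sin(\pi\beta)}{\pi}\,
\frac{\Gamma(\beta+\gamma+1)}{\Gamma(\beta)\Gamma(\gamma)}\,
\frac{(1-u)^{\beta-1}(v-u)^{\gamma-1}}{(v+w)^{1+\beta+\gamma}},
\qquad 0<u<1,\ v>u,\ w>0 .
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{scaling}}\label{proofs}

We recall the renewal theory that will be used; see
\cite[Sections I.4 and III.1]{Ber} and \cite[Section XI.1]{Fel}. The renewal
measure $W$ of a subordinator with drift $\mathrm d$ satisfies $W(2x)\le2W(x)$
and $\mathrm d\cdot W(dy)\le dy$. It is finite if the subordinator is killed.
Otherwise $W(x)/x\to1/\mu$, where $\mu\in(0,\infty]$ is the mean. If, in addition,
the subordinator does not live on a lattice $a\mathbb Z$, then Blackwell's theorem
gives $W[x,x+h]\to h/\mu$ for every $h>0$.

\begin{proof}[Proof of Theorem \ref{scaling}]
The hypotheses say that
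\begin{equation}\label{two}
\frac{\hV(x\,dl)}{\hV(x)}\to m_\gamma(dl)
\qquad\text{and}\qquad
\frac{\Pi_X(x\,dz)}{\PX(x)}\to p\,z^{-1-p}dz,
\end{equation}
vaguely on $[0,\infty)$ and on $(0,\infty)$ respectively. It remains to deal with
the factor $V$.

The function $g(x)=\hV(x)\PX(x)$ varies regularly with index $-\beta$. By
(\ref{vigon}),
\begin{equation}\label{ratio}
\frac{\PH(x)}{g(x)}
=\int_{[0,\infty)}\frac{\hV(x\,dl)}{\hV(x)}\,\frac{\PX(x(1+l))}{\PX(x)}
\longrightarrow I .
\end{equation}
To justify the limit, note that the integrand is monotone in $l$ and hence tends
to $(1+l)^{-p}$ locally uniformly. So the integral over each $[0,2^n]$ converges
to the corresponding part of $I$. For all large $x$ we have
$g(2x)\le2^{-\beta/2}g(x)$. For such $x$ and every $k\ge0$, the integral over
$(2^k,2^{k+1}]$ is at most
\[
\frac{\hV(2^{k+1}x)\,\PX(2^kx)}{g(x)}\le\frac{2g(2^kx)}{g(x)}\le2^{1-k\beta/2},
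\]
which is summable in $k$. This proves (\ref{ratio}).

Thus $\PH$ varies regularly with index $-\beta\in(-1,0)$. Karamata's Abelian and
Tauberian theorems \cite[Section 1.7]{BGT} give in turn
\[
\kappa(0,1/x)=\frac1x\Big(\mathrm c+\int_0^\infty e^{-r/x}\,\PH(r)\,dr\Big)
\sim\Gamma(1-\beta)\PH(x),
\qquad
V(x)\sim\frac1{\Gamma(1+\beta)\,\kappa(0,1/x)} .
\]
Consequently, vaguely on $[0,\infty)$,
\begin{equation}\label{third}
\PH(x)\,V(x\,dy)\to\frac{\sin(\pi\beta)}{\pi}\,y^{\beta-1}dy .
\end{equation}

By (\ref{law}), the law of $Z_x/x$ agrees on $D$ with
$V(x\,dy)\hV(x\,dl)\Pi_X(x\,dz)$. Multiply the three limits in (\ref{two}) and
(\ref{third}) and divide by (\ref{ratio}). Since $z>0$ on $D$, this shows that the
law of $Z_x/x$ converges vaguely on $D$ to $\nu_{\beta,\gamma}$. Lemma
\ref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of (iii) and (iv) in Theorem \ref{main}]
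In (iii) we have $\hV(x)\sim x/\e(\widehat H_1)$. Theorem \ref{scaling} applies
with $(\beta,\gamma)=(\alpha,1)$, and (\ref{density}) is the stated density.

In (iv) we have $0<\hV(\infty)<\infty$, so Theorem \ref{scaling} applies with
$(\beta,\gamma)=(\alpha,0)$. As $m_0=\delta_0$, the second coordinate of $Z_x/x$,
which is $(\cV_x-\cU_x)/x$, tends to $0$ in probability. The stated density is
(\ref{nu}) with $I=1$, $y=1-v$ and $z=v+w$.
\end{proof}

\begin{proof}[Proof of (ii) in Theorem \ref{main}]
Let $S$ be the stable process whose law at time $1$ is the given limit. Recall
from \cite[Section VIII.1]{Ber} that $S$ oscillates, that $\alpha\rho$ and
$\alpha(1-\rho)$ are at most $1$, that $S$ has positive jumps if and only if
$\alpha\rho<1$, and that its descending renewal function is a multiple of
$x^{\alpha(1-\rho)}$.

The norming function $b$ necessarily varies regularly with index $1/\alpha$, so
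we may choose $r(x)\to\infty$ with $b(r(x))\sim x$ \cite[Theorem 1.5.12]{BGT}.
The L\'evy processes $X^{(x)}_t=X_{r(x)t}/x$ then satisfy $X^{(x)}_1\to S_1$ in
law. By \cite[Theorems 15.14 and 15.17]{Kal}, their L\'evy measures $\Pi^{(x)}$
converge to $\Pi_S$ weakly on each $(\varepsilon,\infty)$, $\varepsilon>0$, and
$(\oX^{(x)}_t,X^{(x)}_t)\to(\overline S_t,S_t)$ in law for each $t$.

Suppose that $\alpha\rho<1$, and write $Z^S_x$ for the variable $Z_x$ of the
process $S$. Theorem \ref{scaling} applies to $S$ with
$(\beta,\gamma)=(\alpha\rho,\alpha(1-\rho))$. By self-similarity the law of
$Z^S_x/x$ does not depend on $x$, so it equals $\nu_{\beta,\gamma}$. Now let
$f\ge0$ be continuous with compact support in $D$. By (\ref{comp}) for $X^{(x)}$,
\[
\e f(Z_x/x)=\int_0^\infty dt\ \e\int_{(0,\infty)}
f\big(\oX^{(x)}_t,\ \oX^{(x)}_t-X^{(x)}_t,\ z\big)\,\Pi^{(x)}(dz).
\]
For each $t$ the integrand converges to the same expression for $S$. Fatou's
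lemma gives
\[
\liminf_{x\to\infty}\e f(Z_x/x)\ge\e f(Z_1^S)=\int f\,d\nu_{\beta,\gamma},
\]
and the claim follows from Lemma \ref{lower} and (\ref{density}).

Suppose that $\alpha\rho=1$, so that $\Pi_S(0,\infty)=0$. Each coordinate of
$\cT_x$ is at most $\cV_x+\cO_x$, the jump of $X$ at $\tau_x^+$. For
$\varepsilon,t>0$,
\[
\p(\cV_x+\cO_x>\varepsilon x)\le
\p\big(\oX^{(x)}_t\le1\big)+t\,\Pi^{(x)}(\varepsilon,\infty).
\]
The upper limit of the right-hand side as $x\to\infty$ is at most
$\p(\overline S_t\le1)$, which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of (i) in Theorem \ref{main}]
First we check that Blackwell's theorem applies to $V$. Almost surely,
$\oX_{1+t}=X_1+\sup_{s\le t}(X_{1+s}-X_1)$ for large $t$. If $H$ lived on
$a\mathbb Z$, so would both suprema and hence $X_1$, contrary to the hypothesis.

Suppose that $\mu_+=\infty$. The strong Markov property of $H$ at first passage
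over $x$ gives
\[
\p(\cO_x\le K)\,V(1)\le V[x,x+K+1]\to0,\qquad K>0 .
\]
So $\cO_x\to\infty$ in probability and there is no proper limit.

Suppose that $\mu_+<\infty$, and put
$N(dl,dz)=\mathbf 1_{\{z>l\}}\hV(dl)\Pi_X(dz)$. Integrating (\ref{vigon}) over
$r$ gives
\begin{equation}\label{mass}
\int(z-l)\,N(dl,dz)=\mu_+-\mathrm c .
\end{equation}
For bounded continuous $f\ge0$, identity (\ref{law}) reads
\begin{equation}\label{fubini}
\e\big(f(\cT_x);\,\cO_x>0\big)
=\int N(dl,dz)\int_{[0,z-l)}V(x-du)\,f(u,\,u+l,\,z-l-u).
\end{equation}
By Blackwell's theorem, for each $(l,z)$ the inner integral converges to the same
integral with $du/\mu_+$ in place of $V(x-du)$. This replacement turns the
right-hand side of (\ref{fubini}) into $\int f\,d\Lambda$, where $\Lambda$ is the
first term of (\ref{stat}). By (\ref{mass}), $\Lambda$ has mass
$1-\mathrm c/\mu_+$.

If $\mathrm c=0$, then $\Lambda$ is a probability measure, and Fatou's lemma with
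Lemma \ref{lower} on the whole of $[0,\infty)^3$ proves (\ref{stat}).

If $\mathrm c>0$, then $V(dy)\le dy/\mathrm c$, so the inner integral is at most
$\|f\|_\infty(z-l)/\mathrm c$. By (\ref{mass}) and dominated convergence,
(\ref{fubini}) tends to $\int f\,d\Lambda$. Taking $f=1$ shows that
$\p(\cO_x=0)\to\mathrm c/\mu_+$. As $V$ has no atoms, the plane $\{y-l+z=x\}$ is
$M$-null, so by (\ref{comp}) almost surely no upward jump of $X$ lands at $x$.
Hence $\cT_x=(0,0,0)$ almost surely on $\{\cO_x=0\}$, and (\ref{stat}) follows
again.

It remains to read off (\ref{tails}). The three marginals of $\Lambda$ have no
atoms, thanks to the factor $du$. So
$Q=(u,\infty)\times(v,\infty)\times(w,\infty)$ is a continuity set of
(\ref{stat}), unless $\mathrm c>0$ and $u=v=w=0$. In that case $V$ has no atoms,
so $\p(\cT_x\in Q)=\p(\cO_x>0)$, whose limit was just found. In all cases,
therefore,
\[
\p(\cT_x\in Q)\to\Lambda(Q)
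=\frac1{\mu_+}\int_u^\infty ds\int_{[0,\infty)}\hV(dl)\,
\mathbf 1_{\{s+l>v\}}\,\PX(s+l+w).
\]
Substituting $y=v-s$ for $s<v$ and using (\ref{vigon}) for $s>v$ gives
(\ref{tails}).
\end{proof}

\end{document}
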